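\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dst}{\mathrm{D}_{\mathrm{st}}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title{The Dense Set Problem at $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least size of a family of uncountable subsets of $\omega_1$ such that every uncountable subset of $\omega_1$ includes one of its members. We show, relative to ZFC alone, that this number can be $\aleph_2$ while $2^{\aleph_0}=2^{\aleph_1}$ is $\aleph_3$, or is arbitrarily large. The same holds for stationary sets in place of uncountable sets.

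The model comes from a restricted product of Silver forcing with supports of size $\aleph_1$, which is adjoined together with the dense family. We also prove that no ccc extension of a model of GCH has these properties.
\end{abstract}

\maketitle

\section{Introduction}

A family of uncountable subsets of $\omega_1$ is called dense if every uncountable subset of $\omega_1$ includes a member of the family. We write $\D(\omega_1)$ for the least size of a dense family. Thus $\D(\omega_1)$ is the density of the algebra $\mathcal P(\omega_1)/\mathrm{countable}$, and $\aleph_2\leq\D(\omega_1)\leq 2^{\aleph_1}$. Its counterpart on $\omega$ always equals $2^{\aleph_0}$. The problem of computing numbers of this kind is the dense set problem of Baumgartner~\cite{Ba}. For the density function in cardinal arithmetic, see Kojman~\cite{Ko}.

The usual lower bound for $\D(\omega_1)$ comes from almost disjoint families, and under CH it gives $\D(\omega_1)=2^{\aleph_1}$. Baumgartner showed that this bound can fail to reach $2^{\aleph_1}$: after adding Cohen reals to a model of GCH, almost disjoint families on $\omega_1$ have size at most $\aleph_2$. However, Cohen reals also destroy small dense families. One can separate $\D(\omega_1)$ from $2^{\aleph_1}$ by adding exactly $\aleph_\omega$ of them (see Lemma~\ref{basic}), but this relies on $\aleph_\omega$ being singular and says nothing about smaller values. The first case left over is the following question, which to our knowledge goes back to~\cite{Ba} and has remained open. Is it consistent that $2^{\aleph_0}=2^{\aleph_1}=\aleph_3$ and there is a dense family of size $\aleph_2$? The answer is positive, and the continuum need not be small.

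\begin{thm*}
Assume GCH and let $\cf(\lambda)\geq\aleph_3$. There is a cofinality preserving extension in which $2^{\aleph_0}=2^{\aleph_1}=\lambda$ and there is a family of $\aleph_2$ subsets of $\omega_1$ such that every uncountable subset of $\omega_1$ includes an uncountable member, and every stationary subset of $\omega_1$ includes a stationary member.
\end{thm*}

We follow the scheme which Fischer and Montoya~\cite{FM} use for independent families on a measurable cardinal $\kappa$, and which descends from Shelah's proof of $\mathfrak i<\mathfrak u$ in~\cite{Sh}. A small family is prepared generically, by approximations of size $\kappa$. The power of $\kappa$ is then raised by a product of perfect set forcings with supports of size $\kappa$. A name $\dot X$ is handled by a fusion of length $\kappa$, which forces one more ordinal into $\dot X$ at each step and ends with a prepared set inside $\dot X$.\footnote{We borrow the scheme and use no theorem of~\cite{FM}. In fact the preservation theorem stated there for the full product appears to need a restriction. For $\alpha<\kappa$, call a member of $(2^\alpha)^\omega$ even if it differs in an even number of places from a fixed representative of its class modulo finite. If $x_n$, $n<\omega$, are among the $\kappa$-Sacks generics, then $\{\alpha:\langle x_n\res\alpha\rangle_{n<\omega}\text{ is even}\}$ splits every unbounded ground model subset of $\kappa$.}

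At $\omega_1$ there is no normal measure to guide the fusion, and a decreasing $\omega$-sequence of perfect sets can already shrink to a point. We make two changes. First, the preparation and the product are carried out together. A condition consists of a small ccc forcing and a name for a condition in the product, and it may be strengthened only in a way which looks generic to that ccc forcing. Second, the fusion sequence is replaced by a tree of height $\omega_1$, whose limit nodes are generic. The main work is to show that choosing a branch through this tree is ccc. The idea of sealing predense sets by generic fusions is Jensen's~\cite{Je}. Restricting the order of a product in order to keep a small family dense in a weaker sense, where the members are countable, appears in~\cite{FSS}.

Other values can be obtained as well. Below, $\Dst$ is the density number for stationary sets and $\rr(\omega_1)$ is the reaping number at $\omega_1$.

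\begin{thm*}
Assume GCH. Let $\theta\leq\lambda$, $\cf(\theta)\geq\aleph_2$ and $\cf(\lambda)\geq\aleph_3$. There is a cofinality preserving extension in which
$$\rr(\omega_1)=\D(\omega_1)=\Dst=\theta\quad\text{and}\quad 2^{\aleph_0}=2^{\aleph_1}=\lambda.$$
\end{thm*}

In the model of the first theorem the density function behaves as it does under GCH at every cardinal. That is, the Generalized Density Hypothesis of~\cite{Ko} holds for sets of size $\aleph_1$.

\begin{cor*}
It is consistent with an arbitrarily large continuum that for every uncountable cardinal $\mu$, the density of $([\mu]^{\aleph_1},\subseteq)$ is $\mu^+$ if $\cf(\mu)=\omega_1$, and is $\mu$ otherwise.
\end{cor*}

\noindent
\emph{Structure of the paper:} Section~\ref{numbers} collects the elementary facts about the density numbers. In Section~\ref{poset} we define the forcing $\bbP$ and show that it adds $\lambda$ reals. Section~\ref{tree} associates a fusion tree with a given name, and Section~\ref{ccc} shows that forcing with this tree is ccc. The theorems above are proved in Section~\ref{main}. We end with some questions and an appendix, which shows that a ccc forcing cannot take the place of $\bbP$.

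\section{The Density Numbers}\label{numbers}

We begin with the three cardinals to be computed.

\begin{defi} $ $
\begin{enumerate}
\item For an uncountable cardinal $\mu$, let $\D(\mu)$ be the least size of a family $\mathcal D\subseteq[\mu]^{\aleph_1}$ such that every uncountable subset of $\mu$ includes a member of $\mathcal D$.
\item Let $\Dst$ be the least size of a family of stationary subsets of $\omega_1$ such that every stationary subset of $\omega_1$ includes a member of the family.
\item Let $\rr(\omega_1)$ be the least size of a family of uncountable subsets of $\omega_1$ such that every $X\subseteq\omega_1$ includes, or is disjoint from, a member of the family.
\end{enumerate}
\end{defi}

Allowing countable errors in $(3)$ gives the same cardinal. The following facts are well known.

\begin{lem}\label{basic} $ $
\begin{enumerate}
\item $\aleph_2\leq\rr(\omega_1)\leq\min\{\D(\omega_1),\Dst\}$.
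\item $\D(\mu)\geq\mu$, and $\D(\mu)>\mu$ if $\cf(\mu)=\omega_1$.
\item CH implies $\D(\omega_1)=2^{\aleph_1}$.
\item After adding $\aleph_\omega$ Cohen reals to a model of GCH, both $\D(\omega_1)$ and $\Dst$ are at most $\aleph_\omega<2^{\aleph_1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Any $\aleph_1$ uncountable sets can be split simultaneously, by a recursion of length $\omega_1$. Moreover, one of $X$ and $\omega_1\setminus X$ is always stationary. This gives $(1)$.

For $(2)$, note that $\mu$ has $\mu$ disjoint uncountable subsets. Suppose $\mu>\cf(\mu)=\omega_1$ and $\mathcal D\subseteq[\mu]^{\aleph_1}$ is the increasing union of families $\mathcal D_i$, $i<\omega_1$, of size less than $\mu$. Choose distinct $\alpha_i\in\mu\setminus\bigcup\mathcal D_i$. Then $\{\alpha_i:i<\omega_1\}$ includes no member of $\mathcal D$.

Under CH the branches of $2^{<\omega_1}$ form an almost disjoint family of size $2^{\aleph_1}$ on a set of size $\aleph_1$, which gives $(3)$.

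For $(4)$, let $H_n$ be the part of the generic on the first $\aleph_n$ coordinates. A set $X=\dot X^H\subseteq\omega_1$ is the union of the sets $\{\alpha:\exists t\in H_n\ (t\Vdash\alpha\in\dot X)\}\in V[H_n]$. If $X$ is uncountable, or stationary, then so is one of these sets. Each $V[H_n]$ has fewer than $\aleph_\omega$ subsets of $\omega_1$.
\end{proof}

Forcing notions are preorders, and $R\lessdot R'$ means that $R$ is a complete suborder of $R'$. In that case we regard $R$-names as $R'$-names. We use the following standard facts about ccc forcing (see~\cite{Ku}).
\begin{enumerate}
\item[(F1)] The union of a continuous $\lessdot$-increasing chain of ccc forcings is ccc, and each term of the chain is a complete suborder of the union.
\item[(F2)] Every club of $\omega_1$ in a ccc extension includes a ground model club. Consequently, if $E\subseteq\omega_1$ is stationary and $t_i\leq t$ for $i\in E$, then some extension of $t$ forces $\{i\in E:t_i\in\dot G\}$ to be stationary. The same holds with ``uncountable'' in place of ``stationary''.
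\end{enumerate}

\section{Adjoining Many Reals}\label{poset}

From now until the end of Section~\ref{main}, the ground model $V$ satisfies GCH and $\cf(\lambda)\geq\aleph_3$. Elements of $\lambda\times\omega$ are called \emph{bits}.

\subsection{Sparse functions}

A \emph{Silver function on} $S\subseteq\lambda$ is a partial function $f$ from $S\times\omega$ to $2$ such that $\{n:(\eta,n)\notin\dom f\}$ is infinite for each $\eta\in S$. It is then also a Silver function on every superset of $S$.

\begin{defi}
Let $W$ be a transitive model of ZFC containing $S$ and a Silver function $f$ on $S$. A partial function $g$ on the bits is \emph{sparse over} $(W,S,f)$ if every infinite family $\calE\in W$ of pairwise disjoint finite subsets of $(S\times\omega)\setminus\dom f$ has infinitely many members disjoint from $\dom g$.
\end{defi}

Clearly $f$ is sparse over $(W,S,f)$, and sparseness is unaffected by finite changes to $f$ or $g$.

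\begin{lem}\label{sparse} $ $
\begin{enumerate}
\item Suppose $W\subseteq W'$ and $S\subseteq S'$. If $g$ is sparse over $(W,S,f)$ and $h$ is sparse over $(W',S',g)$, then $h$ is sparse over $(W,S,f)$.
\item Suppose that, in $W$, a condition $t$ of some forcing forces $\dot g$ to be sparse over $(W,S,f)$. Then there is a finite $w\subseteq S\times\omega$ such that for every finite $e\subseteq(S\times\omega)\setminus(\dom f\cup w)$ some $t'\leq t$ forces $e\cap\dom\dot g=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
For $(1)$, the members of $\calE$ which are disjoint from $\dom g$ form an infinite family in $W'$. If $(2)$ fails, then in $W$ we can recursively choose pairwise disjoint finite sets $e_k\subseteq(S\times\omega)\setminus\dom f$ such that $t$ forces each $e_k$ to meet $\dom\dot g$. This contradicts sparseness.
\end{proof}

\subsection{The poset}

A \emph{base} is a ccc forcing whose underlying set is a subset of $\omega_2$ of size at most $\aleph_1$. There are $\aleph_2$ bases. If $R$ is a base and $R\lessdot R'$, where $R'$ is ccc and $|R'|\leq\aleph_1$, then $R'$ is isomorphic over $R$ to a base. We pass to such copies without comment.

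\begin{defi}
Let $\bbP$ consist of all $p=(R_p,r_p,S_p,\dot f_p)$ such that $R_p$ is a base, $r_p\in R_p$, $S_p\in[\lambda]^{\leq\aleph_1}$, and $\dot f_p$ is a nice $R_p$-name for a subset of $(S_p\times\omega)\times2$ which is forced to be a Silver function on $S_p$. Let $q\leq p$ if
\begin{enumerate}
\item $R_p\lessdot R_q$, $r_q\leq r_p$ and $S_p\subseteq S_q$;
\item $r_q$ forces that $\dot f_p\subseteq\dot f_q$ and that $\dot f_q$ is sparse over $(V[\dot G\cap R_p],S_p,\dot f_p)$.
\end{enumerate}
\end{defi}

The order is transitive by Lemma~\ref{sparse}(1). Note that we obtain an extension of $p$ if we only strengthen $r_p$, or only enlarge $S_p$.

Let $\bG$ be $\bbP$-generic. A base $R$ \emph{occurs} if $R=R_p$ for some $p\in\bG$. In that case put
$$G_R=\{t\in R:\exists q\in\bG\ (R\lessdot R_q\text{ and }r_q\leq t)\}.$$
A dense subset of $R$ is predense in $R_q$ for each $q\leq p$, and $r_q$ can be strengthened freely. Hence $G_R$ is $R$-generic over $V$. If $q\leq p$ are in $\bG$, then $r_q\in G_{R_q}$ and $G_{R_p}=G_{R_q}\cap R_p$.

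\begin{lem}\label{size}
The forcing $\bbP$ has size $\lambda$, is $\aleph_3$-cc, and adds $\lambda$ distinct reals.
\end{lem}
\begin{proof}
The size is $\lambda^{\aleph_1}=\lambda$. Consider $\aleph_3$ conditions. Since $\aleph_2^{\aleph_1}=\aleph_2$, we may assume that they have the same $R$ and $r$, that their supports form a $\Delta$-system with root $\Delta$, and that their names have the same restriction to $\Delta\times\omega$. If $p$ and $q$ are two of them, then $(R,r,S_p\cup S_q,\dot f_p\cup\dot f_q)$ extends both, because it defines no new bits on either support.

The evaluations of $\dot f_p$ by $G_{R_p}$, for $p\in\bG$, have a function $x$ as their union. Given $p$ and $\eta\neq\eta'$, put $\eta,\eta'$ into $S_p$. Strengthen $r_p$ to force $(\eta,n)\notin\dom\dot f_p$ for a specific $n$, and to decide whether and how $\dot f_p$ is defined at $(\eta',n)$. Adding at most two values below the new $r_p$ gives an extension which forces $x(\eta,n)\neq x(\eta',n)$. In the same way $x$ is total. So the reals $x(\eta,\cdot)$, $\eta<\lambda$, are distinct.
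\end{proof}

\section{The Fusion Tree}\label{tree}

In this section and the next, fix $p\in\bbP$ with $S_p\neq\emptyset$, and a $\bbP$-name $\dot\varphi$ for a partial function from $\omega_1^V$ to the ordinals. At stage $i$ of the construction we try to force a value for $\dot\varphi(i)$.

\subsection{Nodes and approximations}

For $i\leq\omega_1$ let $T_i=\{\rho\}\cup(i\times\omega)$. Its elements are called \emph{nodes}. The \emph{level} of $(j,n)$ is $j$, and the level of the root $\rho$ is $-1$.

By recursion on $i\leq\omega_1$ we define a continuous $\lessdot$-increasing chain of bases $R_i$ and a continuous increasing chain of sets $S_i\in[\lambda]^{\leq\aleph_1}$. Once $S_i$ is defined for $i<\omega_1$, we enumerate $S_i\times\omega$ as $\langle x^i_\xi:\xi<\omega_1\rangle$, possibly with repetitions. Put
$$\Lambda_i=\{x^j_\xi:j,\xi<i\}.$$
The sets $\Lambda_i\subseteq S_i\times\omega$ increase continuously, they are countable for $i<\omega_1$, and $\Lambda_{\omega_1}=S_{\omega_1}\times\omega$.

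We write $W_i$ for the generic extension of $V$ by $R_i$. We shall also define $R_i$-names for the following objects, which we describe in $W_i$:
\begin{enumerate}
\item a partial order $\preceq$ on $T_i$ with least element $\rho$;
\item for each $\nu\in T_i$, a Silver function $h_\nu$ on $S_i$, divided into two disjoint parts $h_\nu=c_\nu\cup s_\nu$, such that $\dom s_\nu\subseteq\Lambda_i$, and $c_\mu\subseteq c_\nu$ whenever $\mu\preceq\nu$.
\end{enumerate}
We call $c_\nu$ the \emph{core} and $s_\nu$ the \emph{soft part}. Only the soft part may be altered later. These objects do not change once they are defined.

We start with $R_0=R_p$, $S_0=S_p$, $h_\rho=c_\rho=f_p$ and $s_\rho=\emptyset$. At limit stages we take unions, which is possible by (F1). The successor step uses the following poset.

\begin{defi}
In $W_i$, let $\bbA_i$ consist of all triples $(\nu,s,d)$ such that
\begin{enumerate}
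\item $\nu\in T_i$;
\item $s$ is a partial function from $\Lambda_i\setminus\dom c_\nu$ to $2$ which differs from $s_\nu$ at only finitely many bits;
\item $d$ is a finite subset of $S_i\times\omega$ disjoint from $\dom(c_\nu\cup s)$.
\end{enumerate}
Let $(\nu',s',d')\leq(\nu,s,d)$ if $\nu\preceq\nu'$, $s\subseteq s'$ and $d\subseteq d'$. The bits in $d$ are called \emph{frozen}.
\end{defi}

A \emph{patch} is a finite partial function $m$ from the bits to $\{0,1,*\}$. Let $s[m]$ agree with $s$ outside $\dom m$, agree with $m$ where $m$ has value $0$ or $1$, and be undefined where $m$ has value $*$. Every condition has the form $(\nu,s_\nu[m],d)$, and we call $(\nu,m,d)$ a \emph{code} for it. Codes belong to $V$. In two-step iterations we use codes in place of names for conditions. This gives dense suborders of size at most $\aleph_1$.

For $i<\omega_1$ the poset $\bbA_i$ is $\sigma$-centered, since there are only countably many pairs $(\nu,s)$. If $i\leq\omega_1$ and $K\subseteq\bbA_i$ is generic over $W_i$, put
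$$b^K=\{\mu:\exists(\nu,s,d)\in K\ (\mu\preceq\nu)\},\qquad c^K=\bigcup_{\mu\in b^K}c_\mu,$$
$$s^K=\bigcup\{s:(\nu,s,d)\in K\},\qquad \ell^K=c^K\cup s^K.$$
The functions $c^K$ and $s^K$ have disjoint domains, $\dom s^K\subseteq\Lambda_i$, and $\dom\ell^K$ avoids every bit frozen by a member of $K$. We can always freeze one more bit in a given column, so $\ell^K$ is a Silver function on $S_i$.

\subsection{The successor step}

Let $R_i^+$ be $R_i$ followed by the finite support product of $\omega$ copies of $\bbA_i$. It is ccc. Let $W_i^+$ be the corresponding extension, and let $K_\nu$, for $\nu=(i,n)$, be the generic on the $n$-th copy. The strict predecessors of $\nu$ are declared to be the members of $b^{K_\nu}$. Write $\ell_\nu=\ell^{K_\nu}$. For finite $u\subseteq\Lambda_i$, let $\ell^u_\nu$ be the result of deleting from $\ell_\nu$ the values of $s^{K_\nu}$ on $u$. Then
$$p(\nu,u)=(R_i^+,r_p,S_i,\dot\ell^u_\nu)\in\bbP.$$

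Call $i$ \emph{active} if for some $\nu$ of level $i$ and some $u$, an extension of $p(\nu,u)$ forces $i\in\dom\dot\varphi$.
\begin{itemize}
\item If $i$ is active, choose $\nu_i$, $u_i$, an ordinal $\gamma_i$ and a condition
$$q_i=(R_{i+1},r_i,S_{i+1},\dot f_i)\leq p(\nu_i,u_i)$$
which forces $\dot\varphi(i)=\gamma_i$. This defines $R_{i+1}$ and $S_{i+1}$. Let $h_{\nu_i}=f_i$ if $r_i$ is in the generic filter, and $h_{\nu_i}=\ell_{\nu_i}$ otherwise. For the other nodes of level $i$ let $h_\nu=\ell_\nu$.
\item If $i$ is not active, let $R_{i+1}=R_i^+$, $S_{i+1}=S_i$, and $h_\nu=\ell_\nu$ for all $\nu$ of level $i$.
\end{itemize}
In both cases let $c_\nu$ be the union of $c^{K_\nu}$ and the part of $h_\nu$ outside $\Lambda_i$, and let $s_\nu=h_\nu\setminus c_\nu$. This completes the construction. For each $\nu$ of level $i$ we have:
\begin{enumerate}
\item[(a)] $c^{K_\nu}\subseteq c_\nu$, and these two functions have the same restriction to $\Lambda_i$;
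\item[(b)] $\dom s_\nu\subseteq\Lambda_i$, and $s^{K_\nu}\setminus s_\nu$ is finite;
\item[(c)] $h_\nu$ is sparse over $(W_i^+,S_i,\ell_\nu)$.
\end{enumerate}

\begin{lem}\label{along}
Let $\mu$ be a node of level $i\geq-1$.
\begin{enumerate}
\item If $\mu\preceq\nu$, then $s_\mu\setminus s_\nu$ is finite and $h_\nu$ is sparse over $(W_{i+1},S_{i+1},h_\mu)$.
\item If $j\leq\omega_1$, $K\subseteq\bbA_j$ is generic over $W_j$ and $\mu\in b^K$, then $s_\mu\setminus s^K$ is finite and $\ell^K$ is sparse over $(W_{i+1},S_{i+1},h_\mu)$.
\end{enumerate}
\end{lem}
\begin{proof}
Item $(1)$ is trivial for $\nu=\mu$. Assume by induction that it holds for all $\nu\in T_j$. We prove $(2)$ for $j$. Some member of $K$ has a node $\succeq\mu$. Let $(\nu,s,d)$ be any extension of that member. By $(1)$, the set $s_\mu\setminus s$ is finite and $c_\nu\cup s$ is sparse over $(W_{i+1},S_{i+1},h_\mu)$. So if $\calE\in W_{i+1}$ is as in the definition of sparseness, infinitely many members of $\calE$ can be added to $d$. By genericity, infinitely many members of $\calE$ are frozen by conditions in $K$. This proves $(2)$.

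Item $(1)$ for nodes of level $j$ now follows from $(2)$, (b), (c) and Lemma~\ref{sparse}(1).
\end{proof}

\begin{lem}\label{levels}
Let $i<j\leq\omega_1$.
\begin{enumerate}
\item Every $(\mu,s,d)\in\bbA_j$ with $\mu\in T_i$ has an extension $(\nu,s',d)\in\bbA_j$ such that $\nu$ has level $i$ and $s'$ agrees with $s$ outside $\Lambda_i$.
\item If $K\subseteq\bbA_j$ is generic over $W_j$, then $b^K$ contains a node of level $i$.
\end{enumerate}
\end{lem}
\begin{proof}
$(1)$ The set $e=\dom s\setminus\Lambda_i$ is finite, and
$$a=(\mu,\ s\res\Lambda_i,\ (d\cup e)\cap(S_i\times\omega))\in\bbA_i.$$
By genericity of the product, $a\in K_\nu$ for infinitely many $\nu$ of level $i$. Choose such a $\nu$ with $h_\nu=\ell_\nu$. Then $\mu\preceq\nu$, $s\res\Lambda_i\subseteq s_\nu$, and $\dom h_\nu$ avoids $d\cup e$. So $(\nu,s_\nu\cup s\res e,d)$ is as required.

$(2)$ We use induction on $j$. By $(1)$, $b^K$ contains a node $\nu$ of some level $j'$ with $i\leq j'<j$. If $j'>i$, apply the inductive hypothesis to $K_\nu$ and note that $b^{K_\nu}\subseteq b^K$.
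\end{proof}

\section{Sealing Predense Sets}\label{ccc}

Let $R=R_{\omega_1}$, $S=S_{\omega_1}$ and $\bbA=\bbA_{\omega_1}$. Each $\bbA_j$ is a subset of $\bbA$ with the inherited order. The set of all conditions of $\bbA$ with node in $T_j$ belongs to $W_j$. In this section we prove that $R$ forces $\bbA$ to be ccc.

\begin{defi}
A condition $(\nu,s,d)\in\bbA$ is \emph{$\delta$-low} if $\nu\in T_\delta$ and $\dom s\cup d\subseteq\Lambda_\delta$. A set $A\subseteq\bbA$ \emph{covers $T_j$} if for every $a\in\bbA$ with node in $T_j$ there is a condition with node in $T_j$ which extends both $a$ and some member of $A$.
\end{defi}

For $\delta<\omega_1$ there are only countably many $\delta$-low conditions. We first show that a set of such conditions which covers $T_\delta$ is never spoiled by later nodes.

\begin{lem}\label{sealing}
Let $\delta<\omega_1$, and let $A\in W_\delta$ be a set of $\delta$-low conditions which covers $T_\delta$. Then $A$ is predense in $\bbA$.
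\end{lem}
\begin{proof}
We show by induction on $j\in[\delta,\omega_1]$ that $A$ covers $T_j$. Limit steps are immediate, so suppose that $A$ covers $T_j$, where $j<\omega_1$. Then $A$ is predense in $\bbA_j$. Indeed, if $(\mu,s,d)\in\bbA$ with $\mu\in T_j$ extends two members of $\bbA_j$, then so does $(\mu,s\res\Lambda_j,d\cap(S_j\times\omega))\in\bbA_j$.

Fix a node $\nu$ of level $j$ and put $K=K_\nu$. Call $\bar s$ a \emph{variant} if it is a partial function from $\Lambda_j\setminus\dom c^K$ to $2$ which differs from $s^K$ at only finitely many bits.

\begin{clm}\label{variants}
For every variant $\bar s$ there is $(\mu_0,s_0,d_0)\in A$ such that $\mu_0\preceq\nu$, $s_0\subseteq\bar s$, and $d_0$ is disjoint from $\dom(c^K\cup\bar s)$.
\end{clm}
\begin{proof}
Write $\bar s=s^K[m]$, where $u=\dom m\subseteq\Lambda_j\setminus\dom c^K$. We argue by density in $W_j$. Let $a=(\mu,\sigma,d)\in\bbA_j$ force $u\cap\dom c^{\dot K}=\emptyset$. By freezing more bits we may assume that $u\subseteq\dom\sigma\cup d$. Then
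$$a^m=(\mu,\ \sigma[m],\ (d\cup u)\setminus\dom\sigma[m])$$
belongs to $\bbA_j$. Choose $(\mu',\sigma',d')\in\bbA_j$ below $a^m$ and below some $(\mu_0,s_0,d_0)\in A$. In $a^m$ every bit of $u$ is soft or frozen. Hence $u$ is disjoint from $\dom c_{\mu'}$, and $\sigma'$ agrees with $\sigma[m]$ on $u$.

Now undo the patch. Let $\sigma''$ agree with $\sigma$ on $u$ and with $\sigma'$ elsewhere. Then
$$a''=(\mu',\ \sigma'',\ (d'\setminus u)\cup d)$$
is a condition below $a$, and $\sigma''[m]=\sigma'$. Suppose $a''\in K$. Then $\mu_0\preceq\mu'\preceq\nu$ and $s_0\subseteq\sigma'\subseteq s^K[m]$. The bits of $d'\setminus u$ are frozen by $a''$. The bits of $d'\cap u$ lie outside $\dom c^K$, and $s^K[m]$ agrees with $\sigma'$ on $u$, so it is undefined at them. Thus $d'$, and so $d_0$, is disjoint from $\dom(c^K\cup s^K[m])$.
\end{proof}

Now let $(\nu,s,d)\in\bbA$. By (b) there is a finite $u_0\subseteq\Lambda_j$ which includes $\dom(s^K\setminus s)$. In $W_j^+$, define finite sets $u_0\subseteq u_1\subseteq\cdots$ of bits in $\Lambda_j$ as follows. Only finitely many variants agree with $s^K$ outside $u_k$. For each of them choose a member of $A$ as in Claim~\ref{variants}, and put its frozen bits into $u_{k+1}$. The sets
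$$e_k=u_{k+1}\setminus(u_k\cup\dom\ell_\nu)$$
are pairwise disjoint, and their sequence is in $W_j^+$. By (c), the function $c_\nu\cup s$ is sparse over $(W_j^+,S_j,\ell_\nu)$. So there is $k$ such that $e_k$ is disjoint from $\dom(c_\nu\cup s)$. (This is trivial if some $e_k$ is empty.)

Let $\bar s$ agree with $s$ on $u_k$ and with $s^K$ elsewhere. Then $\bar s$ is a variant and $\bar s\subseteq s$. Let $(\mu_0,s_0,d_0)\in A$ be the condition chosen for $\bar s$ in the definition of $u_{k+1}$. We check that no $x\in d_0$ is in $\dom(c_\nu\cup s)$. If $x\in u_k$, then $x\notin\dom s$ because $x\notin\dom\bar s$, and $x\notin\dom c_\nu$ by (a). If $x\notin u_k$, then $x\notin\dom\ell_\nu$, and so $x\in e_k$.

Therefore $(\nu,s,d\cup d_0)$ extends both $(\nu,s,d)$ and $(\mu_0,s_0,d_0)$. So $A$ covers $T_{j+1}$.
\end{proof}

It remains to find such a set inside each dense set. The difficulty is that a condition with node in $T_\delta$ may mention bits outside $\Lambda_\delta$. Here we use Lemma~\ref{sparse}(2).

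\begin{lem}\label{reflection}
Let $\dot D$ be an $R$-name for a dense subset of $\bbA$. There is $\delta<\omega_1$ such that $R$ forces that the set $D_\delta$ of $\delta$-low members of $\dot D$ belongs to $W_\delta$ and covers $T_\delta$.
\end{lem}
\begin{proof}
Let $N$ be a countable elementary submodel of a large $H(\chi)$ which contains $\dot D$ and the construction of Section~\ref{tree}. Put $\delta=N\cap\omega_1$. Then $N\cap(S\times\omega)=\Lambda_\delta$ and $N\cap R\subseteq R_\delta$. A condition is $\delta$-low exactly when it has a code in $N$. For each code in $N$, whether it codes a member of $\dot D$ is decided by a countable maximal antichain in $N$, which is a subset of $R_\delta$. So $D_\delta\in W_\delta$.

Suppose that $D_\delta$ can fail to cover $T_\delta$. This is a statement about objects of $W_\delta$. So there are $r\in R_\delta$ and a code $z$ with node in $T_\delta$ such that $r$ forces that $z$ codes a counterexample. Choose $i<\delta$ so large that $r\in R_i$, the node of $z$ is in $T_i$, and every bit of $S_\delta\times\omega$ mentioned in $z$ belongs to $S_i\times\omega$. Let $G_{i+1}\ni r$ be $R_{i+1}$-generic, and work in $W_{i+1}=V[G_{i+1}]$.

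By Lemma~\ref{levels}(1), the condition coded by $z$ has an extension $a=(\nu,s,d)$ such that $\nu$ has level $i$ and every bit in
$$e=(\dom s\cup d)\setminus\Lambda_\delta$$
is mentioned in $z$. The set $e$ is disjoint from $\dom c_\nu$ and from $\dom s_\nu\subseteq\Lambda_\delta$, and hence from $\dom h_\nu$. The condition $\bar a=(\nu,s\res\Lambda_\delta,d\cap\Lambda_\delta)$ is $\delta$-low, so it belongs to $N[G_{i+1}]$.

There are $t$ in the quotient $R/G_{i+1}$ and a code $z'$, with node $\nu'$, such that $t$ forces that $z'$ codes a member of $\dot D$ below $\bar a$. By Lemma~\ref{along}(1), $t$ forces $h_{\nu'}$ to be sparse over $(W_{i+1},S_{i+1},h_\nu)$. Let $w$ be given by Lemma~\ref{sparse}(2). By elementarity we can choose $t$, $z'$ and $w$ in $N[G_{i+1}]$. They belong to $V$ and $R_{i+1}$ is ccc, so they belong to $N$. In particular $w\subseteq\Lambda_\delta$ and $\nu'\in T_\delta$.

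Thus $e$ is disjoint from $\dom h_\nu\cup w$, and some $t'\leq t$ forces $e\cap(S_{i+1}\times\omega)$ to be disjoint from $\dom h_{\nu'}$. The other bits of $e$ lie outside $S_\delta\times\omega$, so they are not in $\dom h_{\nu'}$ either. Extend $G_{i+1}$ to an $R$-generic filter containing $t'$. There $z'$ codes a condition $(\nu',s',d')\in D_\delta$ below $\bar a$, and $e$ is disjoint from $\dom c_{\nu'}\cup\dom s'\cup d'$. Hence
$$(\nu',\ s'\cup s\res e,\ d'\cup d)$$
is a common extension of $a$ and $(\nu',s',d')$, with node in $T_\delta$. This contradicts the choice of $r$.
\end{proof}

\begin{cor}\label{isccc}
The iteration $R*\dot\bbA$ is ccc.
\end{cor}
\begin{proof}
The forcing $R$ is ccc by (F1). By Lemmas~\ref{sealing} and~\ref{reflection}, it forces that every dense subset of $\bbA$ has a countable predense subset. Applied to the set of conditions lying below a member of a given maximal antichain, this shows that the antichain is countable.
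\end{proof}

\section{The Dense Family}\label{main}

We can now carry out the fusion. The next theorem does not presuppose that $\bbP$ preserves $\omega_1$.

\begin{thm}\label{fusion}
Let $\dot\varphi$ be a $\bbP$-name for a partial function from $\omega_1^V$ to the ordinals, and let $p\in\bbP$. There is $q\leq p$ for which one of the following holds.
\begin{enumerate}
\item There is a club $C\subseteq\omega_1$ in $V$ such that $q\Vdash C\cap\dom\dot\varphi=\emptyset$.
\item There is an $R_q$-name $\dot\psi$ such that $r_q$ forces $\dot\psi$ to be a function with stationary domain, and $q$ forces that the evaluation of $\dot\psi$ by $G_{R_q}$ is included in $\dot\varphi$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $S_p\neq\emptyset$. Carry out the construction of Section~\ref{tree}. By Corollary~\ref{isccc} we may regard $R^*=R*\dot\bbA$ as a base. Let $\dot K$ name the generic filter on $\bbA$, and for $t\in R^*$ put
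$$q(t)=(R^*,t,S,\dot\ell^{K})\in\bbP.$$
Since $\rho\in b^K$, Lemma~\ref{along}(2) gives $q(t)\leq p$ whenever $t\leq r_p$. Let $E$ be the set of active stages.

Suppose first that $E$ is nonstationary. We show that $q=q(r_p)$ forces $i\notin\dom\dot\varphi$ for each $i\notin E$, which gives $(1)$. Let $q'\leq q$. By Lemmas~\ref{levels}(2) and~\ref{along}(2), we can strengthen $r_{q'}$ so that, for a specific node $\nu$ of level $i$ and a specific finite $u\subseteq\Lambda_i$, it forces $\nu\in b^K$ and $\ell^u_\nu\subseteq\ell^K$. By (c), Lemma~\ref{along}(2) and Lemma~\ref{sparse}(1), it also forces $\dot f_{q'}$ to be sparse over $(W_i^+,S_i,\ell^u_\nu)$. Thus $q'\leq p(\nu,u)$. As $i$ is not active, $q'\Vdash i\notin\dom\dot\varphi$.

Now suppose that $E$ is stationary. For $i\in E$ let $t_i\in R^*$ be the pair consisting of $r_i$ and the condition $(\nu_i,s_{\nu_i},\emptyset)$. Then $t_i$ forces $f_i=h_{\nu_i}\subseteq\ell^K$. By Lemma~\ref{along}(2), it also forces $\ell^K$ to be sparse over $(W_{i+1},S_{i+1},f_i)$. Hence $q(t_i)\leq q_i$. Each $t_i$ extends $r_p$, so by (F2) there is $t\leq r_p$ forcing that
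$$\psi=\{(i,\gamma_i):i\in E\text{ and }t_i\in\dot G\}$$
has stationary domain. Let $q=q(t)$. If $q\in\bG$ and $t_i\in G_{R^*}$, then some $q'\in\bG$ below $q$ has $r_{q'}\leq t_i$. So $q'\leq q(t_i)\leq q_i$, and therefore $\varphi(i)=\gamma_i$. This gives $(2)$.
\end{proof}

Let $\bG$ be $\bbP$-generic. Call a partial function from $\omega_1^V$ to the ordinals \emph{prepared} if it belongs to $V[G_R]$ for some base $R$ which occurs in $\bG$. Suppose $\mu^{\aleph_1}=\mu$ in $V$. Counting bases and nice names in $V$, we see that in $V[\bG]$ there are at most $|\mu|$ prepared functions with values in $\mu$.

\begin{cor}\label{prepared}
The following hold in $V[\bG]$.
\begin{enumerate}
\item $\omega_1^V$ is uncountable.
\item Every uncountable set of ordinals includes the range of a prepared function with uncountable range.
\item Every function from a stationary subset of $\omega_1$ to the ordinals includes a prepared function with stationary domain.
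\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{fusion}, if $\dom\varphi$ meets every club of $V$, then $\varphi$ includes a function $\psi\in V[G_R]$ whose domain is stationary in $V[G_R]$, for some $R$ which occurs.

If $\varphi:\omega_1^V\to\omega$ were injective, then $\psi$ would witness that $\omega_1$ is collapsed in the ccc extension $V[G_R]$. This proves $(1)$. For $(2)$, let $\varphi$ be an injection of $\omega_1$ into the given set.

By $(2)$, every club of $V[\bG]$ includes an uncountable set from some $V[G_R]$. It then includes the closure of that set, and so by (F2) a club of $V$. Hence a set which is stationary in some $V[G_R]$ is stationary in $V[\bG]$, and $(3)$ follows.
\end{proof}

\begin{thm}\label{mainthm}
The forcing $\bbP$ preserves cofinalities and forces
$$\rr(\omega_1)=\D(\omega_1)=\Dst=\aleph_2\quad\text{and}\quad 2^{\aleph_0}=2^{\aleph_1}=\lambda.$$
\end{thm}
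\begin{proof}
We know that $\omega_1$ is preserved. Let $\mathcal D$ be the family of ranges of prepared functions with values in $\omega_1$. Then $|\mathcal D|\leq|\omega_2^V|$. By Corollary~\ref{prepared}(2), every uncountable subset of $\omega_1$ includes an uncountable member of $\mathcal D$. By Corollary~\ref{prepared}(3), applied to identity functions, every stationary set includes a stationary member of $\mathcal D$.

Lemma~\ref{basic}(1), applied in $V[\bG]$, now gives $|\omega_2^V|>\aleph_1$. So $\omega_2$ is preserved, and the three numbers equal $\aleph_2$. Larger cofinalities are preserved by the $\aleph_3$-cc. Finally, Lemma~\ref{size} gives $2^{\aleph_0}\geq\lambda$, and counting nice names gives $2^{\aleph_1}\leq(\lambda^{\aleph_2})^V=\lambda$.
\end{proof}

\begin{cor}
The following hold in $V[\bG]$.
\begin{enumerate}
\item For every uncountable $\mu$, we have $\D(\mu)=\mu^+$ if $\cf(\mu)=\omega_1$, and $\D(\mu)=\mu$ otherwise.
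\item Every colouring of $2^{\aleph_1}\times\omega_1$ with countably many colours is constant on a set $A\times B$ with $|A|=2^{\aleph_1}$ and $|B|=\aleph_1$.
\end{enumerate}
\end{cor}
\begin{proof}
The lower bounds in $(1)$ are Lemma~\ref{basic}(2). If $\cf(\mu)\geq\aleph_2$, then $\mu^{\aleph_1}=\mu$ in $V$, so $\D(\mu)\leq\mu$ by Corollary~\ref{prepared}(2). If $\cf(\mu)=\omega_1$, then $\D(\mu)\leq\D(\mu^+)=\mu^+$. If $\cf(\mu)=\omega$, then every uncountable subset of $\mu$ has an uncountable bounded subset, so $\D(\mu)\leq\mu$.

For $(2)$, each row of the colouring is constant on some uncountable member of $\mathcal D$. Since $\cf(\lambda)>\aleph_2$, the same member and the same colour serve for $\lambda$ rows.
\end{proof}

To obtain other values we add Cohen reals afterwards.

\begin{thm}
Let $\theta\leq\lambda$ and $\cf(\theta)\geq\aleph_2$. Let $H$ be generic over $V[\bG]$ for adding $\theta$ Cohen reals. In $V[\bG][H]$ we have $\rr(\omega_1)=\D(\omega_1)=\Dst=\theta$ and $2^{\aleph_0}=2^{\aleph_1}=\lambda$.
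\end{thm}
\begin{proof}
The values of $2^{\aleph_0}$ and $2^{\aleph_1}$ are unchanged, since $\lambda^{\aleph_1}=\lambda$ in $V[\bG]$. A family of fewer than $\theta$ uncountable subsets of $\omega_1$ lies in the extension by fewer than $\theta$ of the Cohen reals. The first digits of $\aleph_1$ other Cohen reals define a set which splits all its members. So $\rr(\omega_1)\geq\theta$.

Identify Cohen conditions, and pairs of ordinals below $\theta$, with ordinals below $\theta$. By Corollary~\ref{prepared}, in $V[\bG]$ there is a family $\Psi$ of at most $\theta$ partial functions from $\omega_1$ to Cohen conditions such that every such function with uncountable (stationary) domain includes a member of $\Psi$ with uncountable (stationary) domain. For the uncountable case, apply item $(2)$ of that corollary to the graph of the function. For $\psi\in\Psi$ let $Y_\psi=\{\alpha\in\dom\psi:\psi(\alpha)\in H\}$.

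Suppose that a Cohen condition $t$ forces $\dot X\subseteq\omega_1$ to be uncountable (stationary). Whenever possible, choose $\varphi(\alpha)\leq t$ forcing $\alpha\in\dot X$. Then $\dom\varphi$ is uncountable (stationary), and we can take $\psi\subseteq\varphi$ in $\Psi$ of the same kind. It is forced that $Y_\psi\subseteq\dot X$. By (F2), some extension of $t$ forces $Y_\psi$ to be uncountable (stationary). Thus the sets $Y_\psi$ witness $\D(\omega_1)\leq\theta$ and $\Dst\leq\theta$.
\end{proof}

\section{Concluding Remarks and Questions}

Raghavan and Shelah~\cite{RS} ask whether $\rr(\omega_1)<2^{\aleph_1}$ is consistent. Garti and Shelah~\cite[Problem 4.1]{GS} ask whether the polarized relation $\binom{2^\kappa}{\kappa}\to\binom{2^\kappa}{\kappa}^{1,1}_2$ must fail at every successor $\kappa$. Read literally, both questions are already answered by the model in Lemma~\ref{basic}(4). Theorem~\ref{mainthm} shows that no singular cardinal is needed, and that the gap below $2^{\aleph_1}$ can be as large as we like. Our method does not reach the next relation, which is a case of~\cite[Problem 4.5]{GS}.

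\begin{question}
Is $\binom{\omega_2}{\omega_1}\to\binom{\omega_2}{\omega_1}^{1,1}_2$ consistent with ZFC?
\end{question}

Section~\ref{ccc} uses that each soft part is countable, while each bit can be altered at all sufficiently late nodes. A tree of height $\omega_2$ cannot have both properties.

\begin{question}
Is it consistent that $([\omega_2]^{\aleph_2},\subseteq)$ has a dense subset of size $\aleph_3$, while $2^{\aleph_0}$ is arbitrarily large?
\end{question}

Martin's Axiom implies $\D(\omega_1)\geq2^{\aleph_0}$, but the usual proof needs as many dense sets as there are members of the family.

\begin{question}
Is $\mathrm{MA}_{\aleph_1}$ consistent with $\D(\omega_1)=\aleph_2<2^{\aleph_0}$?
\end{question}

\section{Appendix: ccc Extensions}

Although each base is ccc, the forcing $\bbP$ is not. The following shows that this cannot be avoided.

\begin{thm}
Assume $2^{\aleph_0}\leq\aleph_2$. Every ccc forcing which forces $2^{\aleph_0}\geq\aleph_3$ also forces $\rr(\omega_1)\geq\aleph_3$, and hence $\D(\omega_1)\geq\aleph_3$.
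\end{thm}
\begin{proof}
Suppose not. Passing below a condition, we get a complete ccc Boolean algebra $\bbB$ which forces that $2^{\aleph_0}\geq\aleph_3$ and that $\{\dot Y_\xi:\xi<\omega_2\}$ witnesses $\rr(\omega_1)=\aleph_2$. Since $\aleph_2^{\aleph_0}=\aleph_2$, any $\aleph_2$ elements of $\bbB$ generate a complete subalgebra of size at most $\aleph_2$.

We build an increasing chain of such subalgebras $\bbB_i$, $i<\omega_1$. Let $\bbB_0$ contain the Boolean values of all the statements $\alpha\in\dot Y_\xi$. An extension by $\bbB_i$ has at most $\aleph_2$ reals, so the quotient of $\bbB$ by $\bbB_i$ is forced to be atomless. By the maximal principle there is $b_i\in\bbB$ such that every nonzero element of $\bbB_i$ is compatible with both $b_i$ and $\neg b_i$. Put $b_i$ into $\bbB_{i+1}$.

Let $\dot X$ name $\{i:b_i\in\dot G\}$. There are $r\neq0$ and $\xi$ such that $r$ forces $\dot Y_\xi$ to be included in $\dot X$, or forces it to be included in the complement. By symmetry assume the former. Let $r_i$ be the least element of $\bbB_i$ above $r$. The $r_i$ decrease, so by the ccc they are constant from some $i_0$ on.

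Let $i\geq i_0$, and let $y_i\in\bbB_0$ be the Boolean value of $i\in\dot Y_\xi$. The element $y_i\wedge\neg b_i$ belongs to $\bbB_{i+1}$ and is incompatible with $r$. It is therefore incompatible with $r_{i+1}=r_i$. So $r_i\wedge y_i\in\bbB_i$ is incompatible with $\neg b_i$, and must be $0$. Thus $r\Vdash\dot Y_\xi\subseteq i_0$, although $\dot Y_\xi$ is forced to be uncountable.
\end{proof}

\end{document}
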